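\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dprim}{d_{\mathrm{prim}}}
\newcommand{\dsimp}{d_{\mathrm{simp}}}
\newcommand{\dfill}{d_{\mathrm{fill}}}

\begin{document}

\title{The primitivity index of a random word in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta and Kapovich introduced the primitivity, simplicity and non-filling indices of an element $g$ of the free group $F_N$. These are the least indices of subgroups in which $g$ is, respectively, primitive, contained in a proper free factor, or non-filling. For a random reduced word of length $n$ they obtained lower bounds that are powers of $\log n$, and they asked for the actual behavior. We prove that, with probability tending to $1$, all three indices have order $(n/\log n)^{1/3}$. The lower bound comes from showing that a random word enters an explicit neighborhood of a filling current in all covers of small degree simultaneously. For the upper bound we select, from a superexponentially large family of covers, one in which the word crosses some edge exactly once. We also show that the worst-case simplicity and non-filling index functions lie between $c(n/\log n)^{1/3}$ and $2\lceil\sqrt n\,\rceil$.
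\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Index functions and random words}

Let $F_N=F(A)$ be the free group with basis $A=\{a_1,\dots,a_N\}$, where $N\ge2$. An element of a free group $H$ is \emph{primitive} if it belongs to a basis of $H$, and \emph{simple} if it belongs to a proper free factor. It is \emph{non-filling} if it is conjugate into a vertex group of a nontrivial splitting of $H$ over a trivial or infinite cyclic subgroup. Otherwise it is \emph{filling}.

By a theorem of M.~Hall~\cite{Ha}, every $1\ne g\in F_N$ is primitive in some subgroup of finite index. Motivated by the problem of untangling closed curves in finite covers of surfaces, Gupta and Kapovich~\cite{GK} defined the \emph{primitivity index}
\[
\dprim(g)=\min\{[F_N:H]\mid g\in H\text{ and $g$ is primitive in }H\}.
\]
The \emph{simplicity index} $\dsimp(g)$ and the \emph{non-filling index} $\dfill(g)$ are defined in the same way. All three are conjugacy invariants, and
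\[
\dfill(g)\le\dsimp(g)\le\dprim(g)\le|g|_A.
\]
Allowing only trivial and maximal cyclic edge groups gives a variant of $\dfill$ that lies between $\dfill$ and $\dsimp$, so our results apply to it as well.

Let $W_n$ be a uniformly random freely reduced word of length $n$. It is shown in \cite{GK} that, with probability tending to $1$,
\[
\dsimp(W_n)\ge c\log^{1/3}n,\qquad \dfill(W_n)\ge c\log^{1/5}n.
\]
That paper raises the problem of finding the actual behavior of these quantities, and in particular of deciding whether they are sublinear. Kapovich and Simon~\cite{KS} later studied the indices of the words $a_1^na_2^n$. We know of no improvement for random words.

We prove:

\begin{mainthm}\label{thm:A}
For every $N\ge2$ there exist $c,C>0$ such that, with probability tending to $1$ as $n\to\infty$,
\[
c\Big(\frac n{\log n}\Big)^{1/3}\le\dfill(W_n)\le\dsimp(W_n)\le\dprim(W_n)\le C\Big(\frac n{\log n}\Big)^{1/3}.
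\]
\end{mainthm}

\subsection{Filling currents in finite covers}

Our lower bound has a parallel in the method of Kapovich~\cite{K}. He regards a random word as a geodesic current, and shows that non-backtracking walks on a graph converge to a current which, under mild hypotheses, is filling. Rigidity of the word is then deduced from its membership in a neighborhood of that current. Such a neighborhood is specified by finitely many subword counts.

The lift of $W_n$ to a finite cover of the rose is one of the walks treated in \cite{K}, and its limiting current has full support. For our problem, however, both the neighborhood and the time needed to enter it must be controlled uniformly over all covers. We use the neighborhood defined by positivity of the weights of paths of length $3$, and obtain the following form of the lower bound.

\begin{mainthm}\label{thm:B}
For every $N\ge2$ there exists $c>0$ such that, for all large $n$, the following holds with probability at least $1-\exp(-n^{1/3})$. The word $W_n$ is filling in every subgroup of index at most $c(n/\log n)^{1/3}$ that contains it.
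\end{mainthm}

Most of the paper is devoted to showing that this range of indices is optimal. Here is the idea. In a cover of degree about $d$, a corridor of length about $d$ gives the walk roughly $n/d^2$ opportunities to reach its far end. We attach such corridors to a core that can be chosen in $\exp(c\,d\log d)$ ways. Different cores move the walk almost independently, so each opportunity eliminates only a bounded proportion of the cores that remain. When $d\log d$ is a large multiple of $n/d^2$, some core survives to the end. We then use the unvisited ends of two corridors to close up the path through an edge that is crossed exactly once.

\subsection{Worst-case bounds and surfaces}

Following \cite{GK}, let $f_{\mathrm{prim}}(n)$, $f_{\mathrm{simp}}(n)$ and $f_{\mathrm{fill}}(n)$ be the maxima of the three indices over the nontrivial elements of length at most $n$ that are not proper powers. The lower bounds for these functions in \cite{GK}, including the one in Bou-Rabee's appendix, grow more slowly than every power of $n$. The upper bounds given there are linear.

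\begin{mainthm}\label{thm:C}
For every $N\ge2$ there exists $c>0$ such that, for all large $n$,
\[
c\Big(\frac n{\log n}\Big)^{1/3}\le f_{\mathrm{fill}}(n)\le f_{\mathrm{simp}}(n)\le2\lceil\sqrt n\,\rceil.
\]
In particular, $f_{\mathrm{prim}}(n)\ge c(n/\log n)^{1/3}$.
\end{mainthm}

Let $S$ be a compact orientable surface obtained by thickening the rose on $A$. For $1\ne g\in\pi_1(S)=F_N$, consider the connected covers of $S$ in which $g$ has a closed lift that can be homotoped off an essential arc or off an essential non-peripheral simple closed curve. Let $\deg^{\mathrm{fill}}_S(g)$ be the least degree of such a cover.

\begin{maincor}\label{cor:D}
There exist $c,C>0$ such that, with probability tending to $1$,
\[
c(n/\log n)^{1/3}\le\deg^{\mathrm{fill}}_S(W_n)\le C(n/\log n)^{1/3}.
\]
Moreover, $\deg^{\mathrm{fill}}_S(g)\le2\lceil\sqrt{|g|_A}\,\rceil$ for every $g\ne1$.
\end{maincor}

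\subsection{Organization and further remarks}

Section~\ref{s:cov} fixes conventions, and Section~\ref{s:low} proves Theorem~\ref{thm:B}. Sections~\ref{s:lev}--\ref{s:up} prove the upper bound in Theorem~\ref{thm:A}. Section~\ref{s:worst} treats Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.

Several ingredients come from earlier work. For the rose, the length-$3$ criterion for filling is due to Cashen and Manning~\cite{CM}. We prove it for arbitrary graphs. Combining a hitting-time estimate with a union bound over graphs is the argument of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{AKLLR} for universal traversal sequences. In that subject, Borodin, Ruzzo and Tompa~\cite{BRT} hid an edge by passing to a double cover, which is the device behind the upper bound in Theorem~\ref{thm:C}, and Tompa~\cite{To} used long chains to delay a walk. Obtaining mixing from property~(T) goes back to Margulis~\cite{Ma}.

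We do not determine the order of the worst-case functions, and we obtain no sublinear upper bound for $f_{\mathrm{prim}}$.

\section{Finite covers of the rose}\label{s:cov}

An \emph{$A$-graph} is a graph whose edges are oriented and labelled by elements of $A$. It is \emph{folded} if each vertex has at most one incoming and at most one outgoing edge with each label. It is a \emph{cover} if it has exactly one of each. In a cover, a word and an initial vertex determine a path, and each word permutes the vertices. Connected based covers with $d$ vertices correspond to subgroups of index $d$ in $F_N$; see \cite{St}.

\begin{lem}\label{lem:once}
Let $\Delta$ be a folded $A$-graph with at most $d$ vertices. Let $\gamma$ be a closed path in $\Delta$, not necessarily reduced, whose label represents a conjugate of $g$. If $\gamma$ crosses some edge exactly once, then $\dprim(g)\le d$.
\end{lem}

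\begin{proof}
We may assume that $\Delta$ is connected. Each label defines a partial injection of the vertex set. Extending these to permutations embeds $\Delta$ in a connected cover $\Gamma$ with the same vertices. An edge crossed exactly once by a closed path is non-separating, so some maximal tree of $\Gamma$ avoids it. In the associated basis of $\pi_1(\Gamma)$, the path $\gamma$ is a word in which one generator occurs exactly once. Such a word is primitive.
\end{proof}

We realize $W_n$ as the prefix $x_1\dots x_n$ of an infinite random reduced word. The letter $x_1$ is uniform in $A^{\pm1}$, and $x_{t+1}$ is uniform among the $2N-1$ letters other than $x_t^{-1}$. The words $W_n$ and $W_n^{-1}$ have the same distribution. Subwords always mean occurrences at specified positions.

\section{Filling currents and graph-based walks}\label{s:low}

\subsection{An explicit neighborhood}

Let $\Gamma$ be a finite connected graph with all degrees at least $3$. A geodesic current $\nu$ on $\pi_1(\Gamma)$ assigns a weight $\langle v,\nu\rangle_\Gamma$ to every reduced path $v$. For the counting current $\eta_\gamma$ of a cyclically reduced closed path $\gamma$, this weight counts the occurrences of $v^{\pm1}$ in $\gamma$, read cyclically; see \cite[Section~4]{K}. Put
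\[
U_\Gamma=\{[\nu]\mid\langle v,\nu\rangle_\Gamma>0\text{ for every reduced path $v$ of length }3\}.
\]
This is an open neighborhood of every projective current of full support.

\begin{prop}\label{p:crit}
If $[\eta_\gamma]\in U_\Gamma$, then $\gamma$ is filling in $H=\pi_1(\Gamma)$.
\end{prop}

\begin{proof}
Let $T$ be the universal cover of $\Gamma$, and call the axes in $T$ of the conjugates of $\gamma$ \emph{leaves}. By hypothesis, every segment of length at most $3$ in $T$ lies in a leaf.

Suppose that $\gamma$ is elliptic in the Bass--Serre tree $T'$ of a nontrivial one-edge splitting. Let $m$ be the midpoint of an edge of $T'$. Its stabilizer $Q$ is trivial or infinite cyclic. Choose $g\in H$ that is hyperbolic in $T'$ and whose axis contains $m$. If $Q\ne1$, let $L\subseteq T$ be the axis of $Q$. It shares no end with the axis of $g$ in $T$, since no nontrivial power of $g$ lies in $Q$. If $Q=1$, let $L$ be any line sharing no end with that axis.

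Take an equivariant map $f:T\to T'$ that sends vertices to vertices and is linear on edges. The set $f^{-1}(m)$ consists of finitely many $Q$-orbits, so it lies within a bounded distance of $L$. Every end of $T$ outside $\partial L$ therefore has a half-tree neighborhood that $f$ maps into one of the two components of $T'\setminus\{m\}$. Call this component the \emph{color} of the end. The color is locally constant on $\partial T\setminus\partial L$, and the two ends fixed by $g$ have different colors.

Consider a leaf with both ends outside $\partial L$. It is the axis of a conjugate $h$ of $\gamma$, and $h$ fixes a vertex $v\in T'$. No nontrivial power of $h$ lies in $Q$. Let $x$ be a vertex of the leaf. If $m$ lies on both $[v,h^if(x)]$ and $[v,h^jf(x)]$, then $h^{-i}m$ and $h^{-j}m$ lie on $[v,f(x)]$ at the same distance from $v$. Hence $h^{i-j}\in Q$, and so $i=j$. Thus both ends of the leaf have the color of the component containing $v$.

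Call the half-tree beyond an edge pointing away from $L$ a \emph{branch}. We claim that the ends of any branch have a single color. By compactness, this holds for all sufficiently deep subbranches of a given branch. If the claim fails, some branch therefore has two immediate subbranches that are monochromatic and have different colors. A leaf through the turn between them has one end in each, which is impossible.

Finally, each vertex of $L$ has a branch attached to it. Two branches attached at the same vertex or at adjacent vertices are joined by a segment of length $2$ or $3$, and hence by a leaf. So all ends outside $\partial L$ have the same color, a contradiction.
\end{proof}

\subsection{The time needed to enter the neighborhood}

\begin{lem}\label{lem:hit}
There exists $B=B(N)$ with the following property. Let $\Gamma$ be a connected cover with at most $d$ vertices, and fix a vertex and a reduced path $v$ of length $3$. For $t\ge3$, the path labelled by $W_t$ from that vertex fails to contain $v$ with probability at most $2^{-\lfloor(t-3)/(Bd^2)\rfloor}$.
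\end{lem}

\begin{proof}
The last three edges of the path form a Markov chain with $s\le2N(2N-1)^2d$ states. It is irreducible, because non-backtracking paths join any two oriented edges of a connected finite graph with all degrees at least $3$ (see \cite[Section~9]{K}). Each state has $2N-1$ successors and $2N-1$ predecessors. Hence the stationary distribution is uniform, and all mean return times equal $s$.

If $y$ is a successor of $x$, conditioning on the first step from $x$ shows that the mean time to reach $x$ from $y$ is at most $(2N-1)s$. Any two states are joined by a directed path of length less than $s$. Applying the preceding bound backwards along such a path, we see that every mean hitting time is at most $(2N-1)s^2$. From any state, the chain therefore visits $v$ within $2(2N-1)s^2$ steps with probability at least $1/2$. The Markov property gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
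Put $d=\lfloor c(n/\log n)^{1/3}\rfloor$ and $j=\lfloor n/4\rfloor$. Let $u$ be obtained from $W_n$ by deleting its first $j$ and last $j$ letters. Then $u$ is a uniformly random reduced word of length at least $n/2$. Outside an event of probability at most $(2N-1)^{-j}$, it is a subword of the cyclic reduction of $W_n$.

There are at most $\exp(B'd\log n)$ choices of a connected cover with at most $d$ vertices, a vertex in it, and a reduced path of length $3$, where $B'=B'(N)$. By Lemma~\ref{lem:hit}, the probability that $u$ misses the chosen path for some such choice is at most
\[
\exp(B'd\log n)\cdot2^{-n/(3Bd^2)}
\]
for large $n$. We have $d\log n\le c^3n/d^2$. For small $c$, the displayed quantity is therefore at most $\exp(-c'n^{1/3}\log^{2/3}n)$ for some $c'>0$.

Outside these two events, let $H$ have index at most $d$ and contain $W_n$. The cyclically reduced closed path representing $W_n$ in the cover $\Gamma$ of $H$ has a subpath labelled by $u$. Its counting current thus lies in $U_\Gamma$, and Proposition~\ref{p:crit} applies.
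\end{proof}

\section{Level functions of random words}\label{s:lev}

\subsection{Main definitions}

Write $a=a_1$ and $b=a_2$, and let $\chi:F_N\to\Z$ be the exponent sum of $a$.

\begin{conv}\label{conv:par}
Put
\[
r=16,\qquad\epsilon=\tfrac14(2N-1)^{-2r},\qquad k=\lceil\log^2n\rceil,\qquad R=rk.
\]
Let $K\ge1$ be a constant, to be chosen in Section~\ref{s:up} in terms of $N$. We always assume that $n$ is large in terms of $N$ and $K$. By Bertrand's postulate there is an odd prime $p$ such that, with $q=p^3$ and $D=Rq$,
\[
K(n/\log n)^{1/3}\le D\le8K(n/\log n)^{1/3}.
\]
Finally, put $\ell=2\lfloor D/400\rfloor$.
\end{conv}

A \emph{level function} on a word $u=u_1\dots u_j$ is a function
\[
h(t)=h(0)+\chi(u_1\dots u_t)\qquad(0\le t\le j),
\]
where $h(0)\in\Z$ is arbitrary. It restricts to subwords, and it induces the level function $t\mapsto h(j-t)$ on $u^{-1}$. A \emph{band} is a set $\{zR,\dots,zR+R-1\}$ with $z\in\Z$. We divide each band into $k$ \emph{cells} of $r$ consecutive integers, numbered $0,\dots,k-1$ in increasing order.

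\begin{defn}[Outline]
An occurrence of $b^{\pm1}$ in $W_n$ is \emph{free} if it has two neighboring letters and both belong to $\{a,a^{-1}\}$. The \emph{outline} of $W_n$ is obtained by replacing every free letter by the symbol $*$.
\end{defn}

Inverting a free letter preserves reducedness and the outline. Consequently, \emph{conditionally on the outline, the signs of the free letters are independent and uniform}. Level functions depend only on the outline.

\begin{defn}[Sweeps and passages]
Fix a level function. A \emph{sweep} of a cell is a subword of the form
\[
*\,a*a\cdots a\,*\qquad\text{or}\qquad *\,a^{-1}*a^{-1}\cdots a^{-1}*
\]
with $r$ stars, whose levels are the integers in that cell. A \emph{passage} is a subword whose levels lie in a single band and which contains sweeps of at least $2\epsilon k$ different cells.
\end{defn}

Sweeps of different cells are disjoint, and the inverse of a passage is a passage.

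\subsection{Typical outlines}

\begin{prop}\label{p:out}
There exists $C_1=C_1(N)$ such that, with probability tending to $1$, the outline of $W_n$ has the following properties.
\begin{enumerate}
\item We can write $W_n=w_-\tau w_+$, where $\tau=a*a^{-1}$, so that each of $w_+$ and $w_-^{-1}$ has a prefix with exponent sum $\chi=-9\ell$, all of whose prefixes have $\chi\le0$.
\item There are at most $C_1n/\ell^2$ subwords in any family of disjoint subwords of $W_n$ with $|\chi|=\ell$.
\item Let $u$ be a subword of $W_n$ or $W_n^{-1}$ with $\chi(u)=-\ell$, and let $h$ be any level function on $u$. Then there is an integer $z\equiv-1\pmod R$, with $h(0)-\ell\le z<h(0)$, such that a passage contained in $u$ begins at the first time $h$ equals $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h(t)=\chi(x_1\dots x_t)$ and $\beta=1/(2N-2)$. The conditional mean of $\chi(x_{t+1})$ given $x_t$ is $\chi(x_t)/(2N-1)$. Hence
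\[
M_t=h(t)+\beta\chi(x_t)\qquad(t\ge1)
\]
is a martingale. Its increments have absolute value at most $2$, and their conditional variances are bounded below by a positive constant. By optional stopping, $h$ leaves $[-j,j]$ in mean time $O(j^2)$, and almost surely $h$ visits every integer infinitely often.

Suppose that $T$ is a stopping time with $x_T=a^{-1}$. Optional stopping also shows that, given the past, the level reaches $h(T)-j$ before $h(T)+1$ with probability
\begin{equation}\label{e:ruin}
\frac{1+2\beta}{j+1+2\beta}\ge\frac1{j+1}.
\end{equation}

(1) Let $T_j$ be the first time $h=j$, and put $J=\lfloor D^{6/5}\rfloor$. For $9\ell<j\le J$, say that $j$ \emph{succeeds} if the two letters after time $T_j$ are $ba^{-1}$, and the level then reaches $j-1-9\ell$ before returning to $j$. This event is decided by time $T_{j+1}$. By \eqref{e:ruin}, its probability given the past at time $T_j$ is at least $(2N-1)^{-2}/(9\ell+1)$. Since $J/\ell\to\infty$, some $j$ succeeds with probability tending to $1$.

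Put $J'=\lfloor D^{7/5}\rfloor$. The level leaves the interval $(-J',J+1)$ in mean time $O(J'^2)=o(n)$, and it leaves at the top with probability $1-O(J/J')$. Thus $T_{J+1}\le n$ with probability tending to $1$. For a successful $j$, take $\tau=x_{T_j}x_{T_j+1}x_{T_j+2}$. The condition on $w_+$ holds by construction. The condition on $w_-^{-1}$ holds because $h(0)=0$ and $h\le j-1$ before time $T_j$.

(2) Put $t_0=1$, and let $t_{i+1}$ be the first time after $t_i$ at which the level differs from $h(t_i)$ by $\ell/2$. By Kolmogorov's maximal inequality for $M$, we have $t_{i+1}-t_i>\lfloor\ell^2/40\rfloor$ with conditional probability at least $1/2$. Since $n/\ell^2\to\infty$, comparison with a binomial variable shows that only $O(n/\ell^2)$ of the $t_i$ are at most $n$, with probability tending to $1$. On each interval $[t_i,t_{i+1})$ any two levels differ by less than $\ell$. So every subword with $|\chi|=\ell$ spans one of the times $t_i$, and each $t_i$ is spanned by at most two members of a disjoint family.

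(3) Fix a starting time $s$, and shift $h$ by a fixed integer. There are at least $\ell/(2R)$ bands strictly between $h(s)-\ell$ and $h(s)$. For each of them, consider the \emph{trial} that starts at the first visit after $s$ to the top of the band, and ends at the first visit to the level just below the band. These trials occur consecutively. By \eqref{e:ruin}, with conditional probability at least $1/(R+1)$ the level does not rise above the band during its trial.

At the first visit to the top of a cell, the last letter read is $a^{-1}$. With conditional probability at least $(2N-1)^{-2r}=4\epsilon$, the next $2r$ letters are $(ba^{-1})^r$, and these contain a sweep of the cell. Whether this happens is decided by the first visit to the top of the next cell. By the Chernoff bound, fewer than $2\epsilon k$ cells are swept during the trial with conditional probability at most $e^{-\epsilon k/2}$.

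Hence, with conditional probability at least
\[
\frac1{R+1}-e^{-\epsilon k/2}\ge\frac1{2R},
\]
the word read during a trial, with its last letter removed, is a passage. All trials fail with probability at most $\exp(-\ell/(4R^2))$. Now take a union bound over the $n$ starting times, the $R$ shifts modulo $R$, and the two words $W_n^{\pm1}$.
\end{proof}

Passing to inverses in (3), we see that every subword of $W_n$ with $|\chi|=\ell$ contains a passage, for every choice of level function.

\section{A large family of covers}\label{s:fam}

\subsection{A spectral gap on pairs}

Let $G=SL_3(\Z)\ltimes\Z^3$. It is generated by the six elementary matrices and the translation by the first basis vector. Denote these generators by $g_1,\dots,g_7$. The group $G$ has property~(T) \cite[Sections~1.4 and~1.7]{BHV}. Thus there is $\kappa>0$ such that, in every unitary representation of $G$, every vector $f$ orthogonal to the invariant vectors satisfies
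\[
\max_j\|g_jf-f\|\ge\kappa\|f\|.
\]

Put $Y=(\Z/p)^3$, so that $\#Y=q$. The affine action of $G$ on $Y$ is $2$-transitive, and each $g_j$ acts with order $p$. Let $\mathcal H$ be the space of functions on $Y\times Y$ with sum zero, equipped with the $\ell^2$-norm for counting measure. Permutations of $Y\times Y$ act unitarily on $\mathcal H$.

\begin{lem}\label{lem:gap}
There is an absolute constant $\lambda<1$ with the following property. Let $\sigma,\sigma'$ be permutations of $Y$ that agree at fewer than $q/2$ points. Let $U_j$ be the operator on $\mathcal H$ induced by $g_j\times g_j$ for $j\le7$, and by $\sigma\times\sigma'$ for $j=8$. Then the product, in any order, of the eight operators
\[
\tfrac14\big(U_j+2I+U_j^{-1}\big)
\]
has norm at most $\lambda$.
\end{lem}

\begin{proof}
Write a unit vector $f\in\mathcal H$ as $f_0+f_1$, where $f_0$ is $G$-invariant and $f_1$ is orthogonal to the invariant vectors. By $2$-transitivity, $f_0$ is a multiple of $\mathbf 1_\Delta-1/q$, where $\Delta$ is the diagonal. The squared norm of this function is $q-1$. The symmetric difference of $\Delta$ and $(\sigma\times\sigma')\Delta$ has more than $q$ elements. Hence $\|U_8f_0-f_0\|\ge\|f_0\|$, and therefore
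\[
\max_j\|U_jf-f\|\ge\max\{\kappa\|f_1\|,\ \|f_0\|-2\|f_1\|\}\ge\kappa':=\tfrac14\min\{\kappa,1\}.
\]
The product in the statement is a convex combination of unitary operators. In it, the identity and each $U_j$ occur with weight at least $2^{-9}$. For a suitable $j$, the image of $f$ thus has norm at most
\[
1-2^{-8}+2^{-9}\|f+U_jf\|\le1-2^{-8}+2^{-9}\sqrt{4-\kappa'^2}<1.\qedhere
\]
\end{proof}

\subsection{The covers}

The next lemma is the usual greedy construction of a code.

\begin{lem}\label{lem:code}
There is a set $\mathcal C$ of $k$-tuples $\theta=(\theta_0,\dots,\theta_{k-1})$ of $q$-cycles on $Y$ such that:
\begin{enumerate}
\item $\#\mathcal C\ge q^{\epsilon kq/4}$;
\item for distinct $\theta,\theta'\in\mathcal C$, there are fewer than $\epsilon k$ indices $i$ for which $\theta_i$ and $\theta_i'$ agree at $q/2$ or more points.
\end{enumerate}
\end{lem}

\begin{proof}
The proportion of $q$-cycles that agree with a given one at $q/2$ or more points is at most
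\[
2^q\lfloor q/2\rfloor!/(q-1)!\le q^{-q/3}.
\]
So the proportion of tuples that violate (2) together with a given tuple is at most $2^kq^{-\epsilon kq/3}\le q^{-\epsilon kq/4}$. Any maximal set satisfying (2) therefore satisfies (1).
\end{proof}

For a permutation $\sigma$ of odd order $e$, write $\sqrt\sigma=\sigma^{(e+1)/2}$. Its square is $\sigma$. Fix distinct points $y_1,y_2\in Y$.

\begin{defn}[The cover $\Gamma_\theta$]
Let $\theta\in\mathcal C$. Define permutations $\pi_0,\dots,\pi_{R-1}$ of $Y$ by requiring that, for $0\le i<k$, the sequence $\pi_{ri},\dots,\pi_{ri+15}$ be
\[
\sqrt{g_1},\sqrt{g_1},\ \sqrt{g_2},\sqrt{g_2},\ \dots,\ \sqrt{g_7},\sqrt{g_7},\ \sqrt{\theta_i},\sqrt{\theta_i}.
\]
The \emph{core} has vertex set $Y\times\Z/R$. It has a $b$-edge from each $(y,j)$ to $(\pi_jy,j)$. It has an $a$-edge from each $(y,j)$ to $(y,j+1)$, except from $(y_1,R-1)$ and $(y_2,R-1)$. At each core vertex there is a loop for every generator other than $a$ and $b$.

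For $s=1,2$, attach an infinite ray $\rho_s^+$ of $a$-edges directed away from $(y_s,R-1)$. Also attach an infinite ray $\rho_s^-$ of $a$-edges directed toward $(y_s,0)$. At each new vertex, add a loop for every generator other than $a$. The resulting infinite cover is $\Gamma_\theta$.
\end{defn}

The \emph{depth} of a vertex is its distance from the core. Give $(y,j)$ the \emph{class} $j\in\Z/R$. Give the vertex of depth $t$ the class $t-1$ on $\rho_s^+$, and the class $-t$ on $\rho_s^-$. Every $a$-edge raises the class by $1$, and all other edges preserve it.

Whenever a word with a level function $h$ is read in $\Gamma_\theta$, we start at a vertex of class $h(0)\bmod R$. The class then equals the level modulo $R$ at all times. In particular, a passage read from a core vertex never passes between classes $R-1$ and $0$, and so it stays in the core. We refer to a core vertex of known class by its coordinate in $Y$.

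\subsection{Reading a passage in many covers}

\begin{prop}\label{p:steer}
Let $v$ be a passage whose free letters have independent uniform signs. Let $P\subseteq\mathcal C$ satisfy $\#P\ge n^5$, and let $\gamma\ge1/q$. For each $\theta\in P$, fix a point $z_\theta\in Y$ and a set $E_\theta\subseteq Y$ with $\#E_\theta\ge\gamma q$. Let $X_\theta\in Y$ be the endpoint of the path in $\Gamma_\theta$ labelled by $v$ and starting at $z_\theta$. Then, with probability at least $1-n^{-2}$,
\[
\#\{\theta\in P\mid X_\theta\in E_\theta\}\ge\tfrac12\gamma\,\#P.
\]
\end{prop}

\begin{proof}
Fix distinct $\theta,\theta'\in P$. For $f\in\mathcal H$ we have
\[
\E f(X_\theta,X_{\theta'})=(\Lambda f)(z_\theta,z_{\theta'}),
\]
where $\Lambda$ is an ordered product with one factor for each letter $b^{\pm1}$ of $v$. Indeed, the other letters do not change the $Y$-coordinate. Let $V_j$ be the operator induced by $\pi_j\times\pi_j'$, where $\pi_j'$ is defined using $\theta'$. A non-free letter read in class $j$ contributes $V_j^{\pm1}$, and a free letter contributes $\frac12(V_j+V_j^{-1})$. Every factor has norm at most $1$ on $\mathcal H$.

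A sweep of cell $i$ contributes sixteen consecutive factors, which are equal in consecutive pairs. Since
\[
\big(\tfrac12(V+V^{-1})\big)^2=\tfrac14(V^2+2I+V^{-2}),
\]
their product has the form in Lemma~\ref{lem:gap}, with $\sigma=\theta_i$ and $\sigma'=\theta_i'$. By the definition of a passage and Lemma~\ref{lem:code}(2), at least $\epsilon k$ disjoint sweeps satisfy the hypothesis of Lemma~\ref{lem:gap}. Thus $\|\Lambda\|\le\lambda^{\epsilon k}$.

Put $f_\theta=\mathbf 1_{E_\theta}-\#E_\theta/q$. The function $f_\theta\otimes f_{\theta'}$ belongs to $\mathcal H$ and has norm at most $q$. It follows that
\[
\E\Big(\sum_{\theta\in P}f_\theta(X_\theta)\Big)^2\le\#P+(\#P)^2q\lambda^{\epsilon k}.
\]
If the conclusion fails, the sum on the left has absolute value at least $\gamma\,\#P/2$. By Markov's inequality, this has probability at most
\[
4q^2\big(n^{-5}+q\lambda^{\epsilon k}\big).
\]
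Since $q\le n$ and $k\ge\log^2n$, this is at most $n^{-2}$ for large $n$.
\end{proof}

\section{Primitive lifts of random words}\label{s:up}

Fix an outline satisfying Proposition~\ref{p:out}. Write $W_n=w_-\tau w_+$ as in part (1), and put $w'=w_+w_-$, without performing any cancellation. Then $w'\tau$ is conjugate to $W_n$. Let $h$ be the level function on $w'$ with $h(0)=0$, and let $h_*$ be its final value.

\begin{lem}\label{lem:dec}
There is a decomposition, depending only on the outline,
\[
w'=u_0\,v_1u_1v_2\cdots u_{m-1}v_m\,u_m,\qquad 2\le m\le C_1n/\ell^2+2,
\]
and there are integers $8\ell<L_1,L_2\le9\ell$, such that:
\begin{enumerate}
\item every $v_i$ is a passage;
\item $u_0$ ends at level $-L_2\equiv-1\pmod R$, and all its earlier levels lie in $(-L_2,0]$;
\item $u_m$ starts at level $h_*-L_1\equiv-1\pmod R$, and all its later levels lie in $(h_*-L_1,h_*]$;
\item for $0<i<m$, any two levels of $u_i$ differ by at most $8\ell$.
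\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition~\ref{p:out}(3) to the part of $w_+$ between its first visits to the levels $-8\ell$ and $-9\ell$. Together with Proposition~\ref{p:out}(1), this gives a passage $v_1$ in $w_+$ and a prefix $u_0$ satisfying (2). The same argument for $w_-^{-1}$ gives a passage $v_m$ in $w_-$ and a suffix $u_m$ satisfying (3).

Cut the word between these two passages into consecutive pieces, ending each piece as soon as its exponent sum reaches $\pm2\ell$. The last piece may be incomplete. Within a piece, levels differ by at most $4\ell$. A complete piece contains a subword of $w_+$ or of $w_-$ with $|\chi|=\ell$, and hence contains a passage. Choose one passage in each complete piece. Proposition~\ref{p:out}(2) bounds their number. Each intervening word lies in the union of at most two consecutive pieces, which gives (4).
\end{proof}

We now choose $K$. Since $\log q\ge\frac14\log n$ and $kq=D/r$, Lemma~\ref{lem:code} gives
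\[
\log\#\mathcal C\ge\frac{\epsilon}{16r}\,D\log n.
\]
On the other hand, for some $C_2=C_2(N)$,
\[
m\le\frac{C_2n}{D^2}\le\frac{C_2}{K^3}\,D\log n.
\]
We fix $K=K(N)$ so large that, for all large $n$,
\begin{equation}\label{e:size}
\#\mathcal C\ge3^mn^5.
\end{equation}

\begin{prop}\label{p:surv}
Conditionally on the outline, the following holds with probability at least $1-1/n$. For some $\theta\in\mathcal C$, the path in $\Gamma_\theta$ labelled by $v_1u_1\cdots u_{m-1}v_m$ and starting at $(y_2,R-1)$ has depth at most $8\ell$ throughout and ends at $(y_1,R-1)$.
\end{prop}

\begin{proof}
For $1\le i\le m$, let $P_i$ be the set of $\theta\in\mathcal C$ for which this path is in the core at the beginning of each of $v_1,\dots,v_i$. Thus $P_1=\mathcal C$. The set $P_i$, and the positions of the corresponding paths at the beginning of $v_i$, depend only on the signs of the free letters preceding $v_i$.

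Let $i<m$. Define $E_\theta$ to be the set of $y\in Y$ such that $u_i$, read in $\Gamma_\theta$ from the core vertex $y$ of the appropriate class, ends in the core. This set depends only on the signs in $u_i$. By Lemma~\ref{lem:dec}(4), all these paths have depth at most $8\ell$. Their endpoints are distinct and have the same class. The four rays contain at most
\[
4(8\ell/R+1)\le q/4
\]
vertices of a given class and of depth at most $8\ell$. Therefore $\#E_\theta\ge3q/4$, whatever the signs are.

Condition on all signs outside $v_i$, and apply Proposition~\ref{p:steer} with $\gamma=3/4$. We find that the event
\[
\#P_i\ge n^5\quad\text{and}\quad\#P_{i+1}<\tfrac13\#P_i
\]
has probability at most $n^{-2}$. If none of these events occurs, then $\#P_m\ge n^5$ by \eqref{e:size}.

Now condition on all signs outside $v_m$, and apply Proposition~\ref{p:steer} with $E_\theta=\{y_1\}$ and $\gamma=1/q$. Outside a further event of probability at most $n^{-2}$, some $\theta\in P_m$ has its path ending at $(y_1,R-1)$. This path stays in the core during the passages, and it has depth at most $8\ell$ between them. The total exceptional probability is at most $mn^{-2}\le1/n$.
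\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bound is Theorem~\ref{thm:B}. By Propositions~\ref{p:out} and~\ref{p:surv}, with probability tending to $1$ there is a $\theta$ as in Proposition~\ref{p:surv}.

For $s=1,2$, let $z_s$ be the vertex of depth $L_s$ on $\rho_s^+$. Truncate $\rho_s^+$ at $z_s$, and truncate $\rho_s^-$ at depth $8\ell$. This leaves a finite folded graph $\Delta_0$.

By Lemma~\ref{lem:dec}(2), the word $u_0$ labels a path in $\Delta_0$ from $z_2$ to $(y_2,R-1)$. By Lemma~\ref{lem:dec}(3), the word $u_m$ labels a path in $\Delta_0$ from $(y_1,R-1)$ to $z_1$. The path of Proposition~\ref{p:surv} also lies in $\Delta_0$, since $L_1,L_2>8\ell$. Hence $w'$ labels a path in $\Delta_0$ from $z_2$ to $z_1$.

Neither $z_1$ nor $z_2$ has an outgoing $a$-edge in $\Delta_0$. We may therefore attach a new arc from $z_1$ to $z_2$, labelled by $\tau=ab^{\pm1}a^{-1}$, and obtain a folded graph $\Delta$. The word $w'\tau$ labels a closed path in $\Delta$ that crosses the middle edge of this arc exactly once. The graph $\Delta$ has at most $D+34\ell+2\le2D$ vertices. By Lemma~\ref{lem:once},
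\[
\dprim(W_n)\le2D\le16K(n/\log n)^{1/3}.\qedhere
\]
\end{proof}

\section{Worst-case bounds and surfaces}\label{s:worst}

\begin{lem}\label{lem:miss}
Let $1\ne g\in F_N$ have length at most $n$. There is a connected cover with at most $2\lceil\sqrt n\,\rceil$ vertices in which $g$ labels a closed path that misses some edge.
\end{lem}

\begin{proof}
Put $d=\lceil\sqrt n\,\rceil$. Since $N\ge2$, there is a surjection $\psi:F_N\to\Z$ with $\psi(g)=0$. Let $\Gamma$ be the cover corresponding to $\psi^{-1}(d\Z)$. It has $Nd$ edges, and its fundamental group has rank $(N-1)d+1$. The closed path labelled by $g$ crosses some edge $e$ exactly $j\le n/(Nd)\le d$ times. If $j=0$, we are done.

Otherwise, for each crossing of $e$, mark the accompanying visit to the initial vertex $o$ of $e$. The marks cut the cyclic path into at most $j$ loops based at $o$. Since $j<(N-1)d+1$, some nonzero homomorphism $\pi_1(\Gamma,o)\to\Z/2$ vanishes on all these loops. In the corresponding connected double cover, our path lifts to a closed path whose marked visits all occur at the same lift of $o$. This closed path misses one of the two lifts of $e$.
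\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A finite cover has no vertices of degree $1$, so each of its proper connected subgraphs carries a proper free factor. Lemma~\ref{lem:miss} therefore gives the upper bound.

A proper power of length $n$ has the reduced form $uv^ju^{-1}$, with $j\ge2$ and $|u|_A+|v|_A\le n/2$. Thus $W_n$ is a proper power with exponentially small probability. The lower bound now follows from Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Cutting a cover of $S$ along an essential arc, or along an essential non-peripheral simple closed curve, gives a nontrivial splitting over a trivial or infinite cyclic group. Any curve disjoint from the cut is elliptic in this splitting. Hence $\dfill(g)\le\deg_S^{\mathrm{fill}}(g)$, and Theorem~\ref{thm:B} gives the lower bound.

Conversely, a closed path that misses an edge of a finite cover of the rose is disjoint from the essential arc dual to that edge in the corresponding cover of $S$. Lemma~\ref{lem:miss} thus gives the bound for arbitrary $g$. For $W_n$, complete the graph $\Delta$ of Section~\ref{s:up} to a cover with the same vertices. The two interior vertices of the arc labelled by $\tau$ have degree $2$ in $\Delta$, so the completion adds at least one edge. The closed path labelled by $w'\tau$ misses that edge, and therefore $\deg_S^{\mathrm{fill}}(W_n)\le2D$.
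\end{proof}

\end{document}
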